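\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\Zl}[1]{\mathcal Z^{#1}_{\rm loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sw}{\'Swi\k{e}ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title{Optimal partial regularity for Kolmogorov equations in Hilbert spaces with an elliptic or hypoelliptic finite dimensional part}
\author{Claude}
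\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact regularity of finite dimensional sections of value functions of Kolmogorov equations with Lipschitz coefficients. Under the hypotheses for which Rosestolato and \Sw{} obtained $C^{1+\alpha}$ regularity, the sections are locally precisely the functions of the Zygmund class of order $3$. Ellipticity can be replaced by a weak H\"ormander condition with $n$ levels, and the optimal order is then $(2n+1)/(2n-1)$. We also obtain optimal exponents for H\"older payoffs and without $B$-continuity.
\end{abstract}

\noindent\textbf{Keywords:} Kolmogorov equation, partial regularity, Zygmund class, weak H\"ormander condition, delay problem.

\medskip
\noindent\textbf{AMS 2020 subject classification:} 35R15, 35B65, 35H10, 60H15, 91G80.

\section{Introduction}

This paper concerns the regularity, along finite dimensional subspaces, of the value function $u(t,x)=\EE[h(X^{t,x}_T)]$ of a stochastic differential equation (SDE) in a Hilbert space. The corresponding Kolmogorov equation is
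\begin{equation}\label{PDE}
-u_t-\langle Ax+G(t,x),Du\rangle-\tfrac12\Tr\big(\Sigma\Sigma^*(t,x)D^2u\big)=0,\qquad u(T,\cdot)=h,
\end{equation}
where $A$ is unbounded and $\Sigma$ has finite rank. Rosestolato and \Sw{} \cite{RS} considered it in $H=\R^m\times H_1$, with $\Sigma=(\sigma_0,0)$ and with data which are Lipschitz for the weak norm $|x|_B=|(A-I)^{-1}x|$. Then $u$ is the unique $B$-continuous viscosity solution of \eqref{PDE}. Their main result \cite[Theorem 3.9]{RS} states that, if the matrix $\sigma_0$ is everywhere invertible, each section $(t,x_0)\mapsto u(t,(x_0,\overline x_1))$ is locally of parabolic class $C^{1+\alpha}$ for all $\alpha<1$.

We make the conclusion optimal and weaken the hypotheses.
\begin{enumerate}[(1)]
\item Under the hypotheses of \cite{RS}, the sections are locally Lipschitz in $t$ and belong to the Zygmund class $\Zl3$ in $x_0$. Thus $D^2_{x_0}u$ exists and has modulus of continuity $r\log(1/r)$ in $x_0$. Conversely, \emph{every} function of $\Zl3$ is locally a section at a fixed time (Theorems \ref{th:RS} and \ref{th:conv}).
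\item The matrix $\sigma_0$ may be degenerate. It is enough that the drift, still only Lipschitz, carries the noise to all of $\R^m$ through a chain of $n$ levels (Definition \ref{def:chain}). The sections are then $C^{1+\alpha}$ with $\alpha=2/(2n-1)$ for $n\ge2$, and this is optimal (same theorems). Ellipticity is the case $n=1$.
\item The weak norm is not needed, and $h$ may be only $\kappa$-H\"older. Theorem \ref{th:main} gives an estimate for an arbitrary strongly continuous semigroup. If the orbits of the directions of the section are $\theta$-H\"older in time, the order of regularity is
\begin{equation}\label{exponent}
\gamma=\kappa\Big(1+\frac{2\theta}{2n-1}\Big).
\end{equation}
It is optimal for all $n\ge1$ and $\theta,\kappa\in(0,1]$ (Proposition \ref{pr:sharp}). The setting of \cite{RS} has $\theta=\kappa=1$.
\end{enumerate}
For a class of semilinear equations we also determine all the directions in which $u$ is differentiable for every Lipschitz payoff (Proposition \ref{pr:kalman}). Degenerate diffusion coefficients whose range varies with the state are not treated.

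In \cite{RS} the component $x_1$ is held fixed, and the transport term becomes a bounded source in a finite dimensional equation. We let the section move along a deterministic trajectory instead. The transport error then vanishes at the center of the section, which gives additional regularity. We compare the moving section with a finite dimensional diffusion on dyadic time intervals and sum the errors.

Partial regularity for first order delay problems goes back to \cite{FGG}. The theorem of \cite{RS} was extended to fully nonlinear equations by de Feo, Federico and \Sw{} \cite{dFFS}, again with a $C^{1,\alpha}$ conclusion and under ellipticity. Differentiability along the range of the diffusion is known for semiconvex supersolutions \cite{FFR}, and $C^{1,1}$ regularity is known for smoother data \cite{dFSW}. For path-dependent equations, \cite{BLT} obtains a H\"older first vertical derivative from $C^{1+\alpha}$ data, and \cite{BT} obtains classical solutions in the elliptic case when the memory is a single integral of the path. For Zygmund estimates for Ornstein--Uhlenbeck type operators in infinite dimensions see \cite{LR}.

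Several of our tools come from earlier work. The anisotropic scaling is that of the Schauder theory for finite dimensional degenerate equations \cite{Lu,CHM}. Nonlinear chains, the convexity requirement in the rank condition, and freezing along the flow appear in \cite{DM,CHM}, where the transmitting drift has a H\"older continuous derivative. Comparison with a model equation at all scales is in the spirit of \cite{Ca}. Our auxiliary gradient bound uses the martingale argument of \cite{EL} and a reduction to a control problem as in \cite{WZ}. The control is built by backstepping \cite{KKK}, with a gain which blows up at the final time as in \cite{SWHK}.

After the financial examples below, Section \ref{sec:pre} fixes the setting and proves the finite dimensional estimates. Section \ref{sec:main} introduces the chain condition, studies the moving sections, and proves the regularity theorems and their optimality.

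\subsection{Motivation from finance}

The model behind \cite{RS} is an asset with path-dependent volatility,
\[
dR_s=rR_s\,ds+\nu(s,R_s,R_{s+\cdot})\,dW_s,
\]
lifted to $\R\times L^2(\R^-)$ by means of the translation semigroup $S$. By (1), for $B$-Lipschitz data and $\nu\ne0$ the price has a continuous Gamma, not only a Delta. Since $|S_\tau(1,0)-(1,0)|=\sqrt\tau$, statement (3) applies with $\theta=1/2$ to data which are Lipschitz only in the natural norm. It gives order $2$, so the $C^{1+\alpha}$ regularity in $x_0$ for all $\alpha<1$ holds without $B$-continuity.

For a contract of Asian type one adds the variable $dI_s=R_s\,ds$. Suppose that the volatility and the payoff depend on $R_s$, $I_s$ and the past of $I$. The state space is $\R^2\times L^2(\R^-)$ and $\sigma_0$ has rank one, so the theorem of \cite{RS} gives no differentiability in $I$. Where $\nu\neq0$ we have a chain with two levels. The price is therefore $C^{1+2/3}$ in $(R,I)$ for $B$-Lipschitz data, and $C^{1+1/3}$ for data which are Lipschitz in the natural norm.

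\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We fix $T>0$ and a $d$-dimensional Brownian motion $W$ on a filtered probability space satisfying the usual conditions. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. We write $\partial_e$ for the derivative in the direction $e$, and $\Delta_ef(x)=f(x+e)-f(x)$.

Let $O$ be an open subset of a Euclidean space, $\gamma>0$, and $\ell>\gamma$ an integer. The Zygmund class $\Zl\gamma(O)$ consists of the continuous functions $f$ such that, near each point, $|\Delta_e^\ell f|\le C|e|^\gamma$ for all small $e$. We use the following classical facts (see \cite[Chapters 2, 3]{Tr}).
\begin{enumerate}[(Z1)]
\item The class does not depend on $\ell$ and is stable under multiplication by smooth functions. For noninteger $\gamma$ it is the local H\"older class of order $\gamma$. Functions in $\Zl3$ are $C^2$, and their second derivatives locally have modulus of continuity $Cr\log(1/r)$. These bounds on a ball are controlled by $\sup|f|$ and the constants of the definition on a larger ball.
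\item If $f\in\Zl\gamma(\R^d)$ has compact support, then $f=\sum_{j\ge0}f_j$, where $|f_j|_\infty\le C2^{-j\gamma}$ and the Fourier transform of $f_j$ is supported in $\{|\zeta|\le2^{j+1}\}$.
\end{enumerate}
We set
\[
\gamma_n=\frac{2n+1}{2n-1},\qquad \ell_1=4,\qquad \ell_n=2\quad(n\ge2),
\]
so that $\ell_n>\gamma_n$.

\subsection{Mild solutions and the value function}\label{sec:setting}

Let $\HH$ be a real separable Hilbert space. The following is assumed throughout.

\begin{assumption}\label{ass}
$A$ generates a strongly continuous semigroup $S$ on $\HH$. The functions $G\colon[0,T]\times\HH\to\HH$, $\Sigma\colon[0,T]\times\HH\to L(\R^d,\HH)$ and $h\colon\HH\to\R$ are continuous and, for some $M>0$ and $\kappa\in(0,1]$,
\[
|G(t,x)-G(t,y)|+|\Sigma(t,x)-\Sigma(t,y)|\le M|x-y|,\qquad |h(x)-h(y)|\le M|x-y|^\kappa .
\]
\end{assumption}

Let $X^{t,x}$ be the mild solution of
\[
dX_s=(AX_s+G(s,X_s))\,ds+\Sigma(s,X_s)\,dW_s,\qquad X_t=x,
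\]
and let $u(t,x)=\EE[h(X_T^{t,x})]$. The solution is Markov, and in mean square it is continuous in $(t,x)$ and Lipschitz in $x$ \cite[Chapters 7, 9]{DZ}. Hence $u$ is continuous and
\begin{equation}\label{u}
|u(t,x)-u(t,y)|\le C|x-y|^\kappa,\qquad u(t,x)=\EE[u(s,X_s^{t,x})]\quad(t\le s\le T).
\end{equation}

By \emph{the setting of} \cite{RS} we mean Assumptions 2.1, 2.2, 2.5 and 3.1 of that paper. There $S$ is a contraction semigroup on $H=\R^m\times H_1$, and $\Sigma=(\sigma_0,0)$ with $\sigma_0(t,x)\in L(\R^m)$. The continuous coefficients $G,\Sigma$ are Lipschitz in $x$ both for $|\cdot|_H$ and for $|\cdot|_B$, and $h$ is Lipschitz for $|\cdot|_B$. By \cite[Propositions 2.4 and 2.7]{RS}, the semigroup, the data and the solutions extend to the completion $H_B$ of $(H,|\cdot|_B)$, and the extended generator has domain $(A-I)D(A)=H$. We keep the same symbols for the extensions. This setting is thus a case of Assumption \ref{ass} in which
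\begin{equation}\label{RSset}
\HH=H_B,\qquad\kappa=1,\qquad \Ran\Sigma\subset\R^m\subset H=D(A).
\end{equation}

\subsection{Estimates for finite dimensional chains}\label{sec:fd}

Let $E=F_1\oplus\dots\oplus F_n$ be an orthogonal decomposition of a Euclidean space. We denote by $y_k$ the component of $y$ in $F_k$ and by $D_k$ the derivative with respect to it. Put $F_0=\R^d$. Fix $\Lambda>0$ and, for $0\le k<n$, a nonempty compact convex set $\CC_k$ of surjective linear maps $F_k\to F_{k+1}$. Constants in this subsection depend only on these objects.

\begin{definition}
Let $I$ be a compact interval of length at most $1$. A pair of continuous functions $b\colon I\times E\to E$, $\sigma\colon I\times E\to\CC_0$ is admissible if, for every $s\in I$:
\begin{enumerate}[(a)]
\item $b(s,\cdot)$ and $\sigma(s,\cdot)$ are $\Lambda$-Lipschitz, and $b(s,0)=0$;
\item for $1\le k<n$, $b_{k+1}(s,\cdot)$ depends only on $y_k,\dots,y_n$, and $D_kb_{k+1}(s,\cdot)\in\CC_k$ a.e.
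\end{enumerate}
The pair is smooth if all its $y$-derivatives of positive order are bounded and continuous.
\end{definition}

Mollify an admissible pair in $y$ and subtract from the drift its value at $0$. Since the $\CC_k$ are convex, this gives smooth admissible pairs converging uniformly to $(b,\sigma)$.

Let $Y^{s,y}$ solve $dY=b(r,Y)dr+\sigma(r,Y)dW$, $Y_s=y$, and put $P_{s,s'}g(y)=\EE[g(Y^{s,y}_{s'})]$. The matrix $a=\sigma\sigma^*$ is bounded and uniformly positive on $F_1$. If the pair is smooth and $g\in C_b^\infty(E)$, then $V(r,\cdot)=P_{r,s'}g$ has bounded continuous $y$-derivatives of all orders and solves $\mathcal LV=0$, where $\mathcal L=\partial_r+\langle b,D\rangle+\frac12\Tr(aD_1^2)$. Differentiating the equation, we get
\begin{equation}\label{diff}
\mathcal L(\partial_eV)=-f_e,\qquad f_e=\langle\partial_eb,DV\rangle+\tfrac12\Tr(\partial_ea\,D_1^2V).
\end{equation}

\begin{lemma}\label{lem:grad}
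For a smooth admissible pair, $g\in C_b^\infty(E)$, $s<s'$ in $I$, and $1\le i\le n$,
\[
|D_iP_{s,s'}g|\le C(s'-s)^{\frac12-i}\big(P_{s,s'}(g^2)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} For $1\le k<n$ there is a Lipschitz map $J_k\colon F_{k+1}\to F_k$ with $J_k(0)=0$ and
\begin{equation}\label{J}
\langle LJ_k(f),f\rangle\ge|f|^2\qquad\forall L\in\CC_k,\ f\in F_{k+1}.
\end{equation}
Indeed, if $|f|=1$, the compact convex set $\{L^*f:L\in\CC_k\}$ does not contain $0$. So there is $e_f\in F_k$ with $\langle Le_f,f'\rangle\ge1$ for all $L\in\CC_k$ and all unit $f'$ near $f$. We glue finitely many of these vectors by a Lipschitz partition of unity on the sphere and extend by positive homogeneity.

\emph{Step 2.} Fix $y\in E$ and a unit vector $e\in F_i$. Let $Y=Y^{s,y}$, $\tau=s'-s$, and $\lambda=\lambda(r)=K/(s'-r)$. The constants $K\ge1$ and $\mu_1,\dots,\mu_n>0$ will be chosen below. To $\eta\in E$ we associate
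\[
\zeta_k=\lambda^{k-1}\eta_k,\qquad z_n=\zeta_n,\qquad z_k=\zeta_k+\mu_{k+1}J_k(z_{k+1})\quad(k<n).
\]
The triangular map $\zeta\mapsto z$ is bi-Lipschitz and fixes $0$. Let $\eta$ solve on $[s,s')$
\[
d\eta=\big(\partial_\eta b(r,Y)+c\big)dr+\partial_\eta\sigma(r,Y)\,dW,\qquad c=-\mu_1\lambda z_1,\qquad \eta|_{r=s}=e.
\]
On compact subintervals the coefficients are uniformly Lipschitz in $\eta$, so the solution exists and has all moments. We claim that, for suitable constants,
\begin{equation}\label{steer}
\lim_{r\uparrow s'}\|\eta(r)\|_2=0,\qquad \EE\int_s^{s'}|c|^2dr\le C\tau^{1-2i}.
\end{equation}

Until $K$ is fixed, $C$ may depend on the $\mu_k$ but not on $K$. With $L_{k-1}=D_{k-1}b_k(r,Y)\in\CC_{k-1}$ we have
\begin{align*}
d\zeta_1&=(-\lambda\mu_1z_1+\eps_1)\,dr+\partial_\eta\sigma\,dW,\\
d\zeta_k&=\big(\lambda L_{k-1}(z_{k-1}-\mu_kJ_{k-1}(z_k))+\eps_k\big)dr\qquad(k\ge2),
\end{align*}
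where $\eps_k=\lambda^{k-1}\sum_{j\ge k}D_jb_k\,\eta_j+(k-1)K^{-1}\lambda\zeta_k$. Since $\lambda\ge K\ge1$,
\[
|\eps_k|\le CK^{-1}\lambda|z|,\qquad|\partial_\eta\sigma|^2\le CK^{-1}\lambda|z|^2 .
\]
The processes $z_2,\dots,z_n$ and $z_1-\zeta_1$ are locally absolutely continuous. Let $\dot z_k$ be the drift of $z_k$. As $|\frac d{dr}J_k(z_{k+1})|\le\Lip(J_k)|\dot z_{k+1}|$, downward induction gives $|\dot z_k|\le\lambda(B_k+C/K)|z|$, with $B_k$ independent of $K$ and of $\mu_1,\dots,\mu_{k-1}$. Using \eqref{J}, we obtain for every $k$
\[
\langle\dot z_k,z_k\rangle\le\lambda\big(-\mu_k|z_k|^2+B_k'|z_k||z|+CK^{-1}|z|^2\big),
\]
where $B_n'=\Lambda$ and $B_k'=\Lambda+\mu_{k+1}\Lip(J_k)B_{k+1}$ for $k<n$. The number $B'_k$ does not depend on $\mu_1,\dots,\mu_k$. We may therefore set $\mu_k=2+\frac n2(B_k')^2$ successively for $k=n,\dots,1$. Since $B_k'|z_k||z|\le\frac n2(B'_k)^2|z_k|^2+\frac1{2n}|z|^2$, It\^o's formula yields
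\[
\frac d{dr}\EE|z|^2\le\lambda(-3+C/K)\,\EE|z|^2\le-2\lambda\,\EE|z|^2
\]
once $K$ is fixed large enough. Thus
\[
\|z(r)\|_2\le\Big(\frac{s'-r}\tau\Big)^K|z(s)|\le C\,\frac{s'-r}{\tau}\,\tau^{1-i}.
\]
Since $|\eta|\le C|z|$ and $\|c(r)\|_2\le C\tau^{-i}$, this proves \eqref{steer}.

\emph{Step 3.} Let $V(r,\cdot)=P_{r,s'}g$. By \eqref{diff} and It\^o's product rule, the drift of $\langle DV(r,Y),\eta\rangle$ is $\langle D_1V(r,Y),c\rangle$. As $DV$ is bounded, \eqref{steer} gives
\[
\partial_eV(s,y)=-\EE\int_s^{s'}\langle D_1V(r,Y_r),c(r)\rangle\,dr .
\]
Moreover $\EE\int_s^{s'}|\sigma^*D_1V|^2(r,Y_r)\,dr$ is the variance of $g(Y_{s'})$. The uniform positivity of $a$, the Cauchy--Schwarz inequality and \eqref{steer} finish the proof.
\end{proof}

For $0<\rho\le1$ define
\[
\Gamma_\rho y=\sum_{k=1}^n\rho^{2k-1}y_k,\qquad [g]_\rho=\sup_{y\in E}\frac{|g(y)|}{(1+|\Gamma_\rho^{-1}y|)^{2n}} .
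\]
Suppose $[t,t+\rho^2]\subset I$. The process $\Gamma_\rho^{-1}Y_{t+\rho^2r}$ solves, for a rescaled Brownian motion, the SDE with coefficients
\begin{equation}\label{scale}
\tilde b(r,\xi)=\rho^2\Gamma_\rho^{-1}b(t+\rho^2r,\Gamma_\rho\xi),\qquad\tilde\sigma(r,\xi)=\sigma(t+\rho^2r,\Gamma_\rho\xi).
\end{equation}
We have $D_j\tilde b_k=\rho^{2(j-k+1)}D_jb_k$, which vanishes if $j<k-1$. Hence $(\tilde b,\tilde\sigma)$ is admissible on $[0,1]$, with $n\Lambda$ in place of $\Lambda$. In particular, for $t\le s\le r\le t+\rho^2$ and $p\ge2$,
\begin{equation}\label{mom}
\|\Gamma_\rho^{-1}Y_r^{s,y}\|_p\le C_p(1+|\Gamma_\rho^{-1}y|),\qquad |b_n(r,y)|\le C\rho^{2n-3}|\Gamma_\rho^{-1}y|.
\end{equation}

The factor $\rho$ in the next estimate will allow us to reach the endpoint exponent.

\begin{proposition}\label{pr:fd}
Let $(b,\sigma)$ be admissible on $[t,t+\rho^2]$, and let $g$ be continuous with $[g]_\rho<\infty$. If $e\in E$ and $\delta:=\rho^{1-2n}|e|\le1$, then
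\[
|\Delta_e^{\ell_n}P_{t,t+\rho^2}g\,(0)|\le C[g]_\rho\big(\delta^{\ell_n}+\rho\,\delta^{\gamma_n}\big).
\]
\end{proposition}

\begin{proof}
Approximating first $g$ and then the coefficients, we may assume that $g\in C_c^\infty(E)$, $[g]_\rho\le1$, and the pair is smooth. In this proof $P$, $a$ and $f_e$ refer to the rescaled pair \eqref{scale}, and $[\,\cdot\,]=[\,\cdot\,]_1$. Put $V(r,\cdot)=P_{r,1}(g\circ\Gamma_\rho)$ and $\tilde e=\Gamma_\rho^{-1}e$. Then $|\tilde e|\le\delta$, and we must estimate $\Delta_{\tilde e}^{\ell_n}V(0,\cdot)$ at $0$.

For $r<r'$ and $\varphi\in C_b^\infty(E)$, Lemma \ref{lem:grad} and \eqref{mom} give
\begin{equation}\label{wgrad}
[P_{r,r'}\varphi]\le C[\varphi],\qquad[D_kP_{r,r'}\varphi]\le C(r'-r)^{\frac12-k}[\varphi].
\end{equation}
So $[V(r)]+[DV(r)]\le C$ for $r\le3/4$. By \eqref{diff} and It\^o's formula, for $e'\in E$,
\begin{equation}\label{duh}
\partial_{e'}V(r)=P_{r,r'}\partial_{e'}V(r')+\int_r^{r'}P_{r,q}f_{e'}(q)\,dq .
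\end{equation}
Take $e'\in F_1$ and $r'=3/4$, and apply $D_1$. The bounded function $N(r)=[D_1^2V(r)]$ satisfies
\[
N(r)\le C(\tfrac34-r)^{-1/2}+C\int_r^{3/4}(q-r)^{-1/2}(1+N(q))\,dq .
\]
Iterating once gives $N(r)\le C(\frac34-r)^{-1/2}+C\int_r^{3/4}N(q)dq$. By Gronwall's lemma,
\begin{equation}\label{hess}
[V(r)]+[DV(r)]+[D_1^2V(r)]\le C\qquad(0\le r\le\tfrac12).
\end{equation}

\emph{Case $n\ge2$.} We have $\partial_{\tilde e}\tilde b=\rho^2\Gamma_\rho^{-1}\partial_eb$ and $\partial_{\tilde e}\tilde\sigma=\partial_e\sigma$. Both are bounded by $\Lambda\rho\delta$, so $[f_{\tilde e}(q)]\le C\rho\delta$ for $q\le1/2$. Also $[\partial_{\tilde e}V(1/2)]\le C\delta$. We use \eqref{duh} with $r=0$, $r'=1/2$, together with \eqref{wgrad}. For $|\xi|\le1$ this gives
\[
|\Delta_{\tilde e}\partial_{\tilde e}V(0,\xi)|\le C\delta^2+C\rho\delta\int_0^{1/2}\min\{1,\delta q^{\frac12-n}\}\,dq\le C\delta^2+C\rho\,\delta^{1+\frac2{2n-1}},
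\]
because $n-\frac12>1$. It remains to take $\xi=\vartheta\tilde e$ and integrate over $\vartheta\in[0,1]$.

\emph{Case $n=1$.} Now $\partial_rV+\frac12\Tr(a(r,0)D^2V)=-f$, where
\[
f(r,\xi)=\langle\tilde b(r,\xi),DV\rangle+\tfrac12\Tr\big((a(r,\xi)-a(r,0))D^2V\big).
\]
Both $\tilde b$ and $a$ are $C\rho$-Lipschitz, so \eqref{hess} implies $|f(r,\xi)|\le C\rho|\xi|(1+|\xi|)^2$ for $r\le1/2$. Let $Q_q$ be the convolution with the centered Gaussian law of covariance $\int_0^qa(r,0)dr$, a matrix comparable to $qI$. Then
\[
V(0)=Q_{1/2}V(\tfrac12)+\int_0^{1/2}Q_qf(q)\,dq .
\]
Differentiating the Gaussian kernel, we find for $|\xi|\le4\delta$
\[
|D^4Q_{1/2}V(\tfrac12)(\xi)|\le C,\qquad |Q_qf(q)(\xi)|+q^2|D^4Q_qf(q)(\xi)|\le C\rho(\delta+\sqrt q).
\]
We use the bound on the function for $q\le\delta^2$ and the bound on its fourth derivatives for $q>\delta^2$. This gives
\[
|\Delta^4_{\tilde e}V(0,0)|\le C\delta^4+C\rho\delta^3+C\rho\delta^4\int_{\delta^2}^\infty q^{-3/2}dq\le C(\delta^4+\rho\delta^3).\qedhere
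\]
\end{proof}

\section{Kolmogorov PDEs in Hilbert spaces with a finite dimensional chain}\label{sec:main}

\subsection{The chain condition}

The drift $Ax+G(t,x)$ need not be defined at $x$, but its increment in a direction $e\in D(A)$ is:
\[
\beta(t,x;e)=Ae+G(t,x+e)-G(t,x).
\]
Given finite dimensional subspaces $\{0\}=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_n$ of $\HH$, let $F_k=E_k\ominus E_{k-1}$ for $1\le k\le n$, and let $\Pi_k$ be the orthogonal projection onto $F_k$.

\begin{definition}\label{def:chain}
A finite dimensional subspace $E\subset\HH$ carries a chain of length $n$ at $(\hat t,\hat x)\in[0,T)\times\HH$ if there are subspaces as above, with $E_n=E$ and $E_{n-1}\subset D(A)$, and a neighborhood $U$ of $(\hat t,\hat x)$ in $[0,T)\times\HH$, such that:
\begin{enumerate}[(i)]
\item $\Ran\Sigma(t,x)=E_1$ for $(t,x)\in U$;
\item $\beta(t,x;e)\in E_{k+1}$ whenever $k<n$, $e\in E_k$, and $(t,x),(t,x+e)\in U$;
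\item for $1\le k<n$ there is a compact convex set $\CC_k$ of surjective linear maps $F_k\to F_{k+1}$ which contains the derivative at $0$ of $F_k\ni e\mapsto\Pi_{k+1}\beta(t,x;e)$, for every $(t,x)\in U$ at which this derivative exists.
\end{enumerate}
\end{definition}

Identifying $F_k$ with $E_k/E_{k-1}$ shows that the scalar product plays no role here. If the derivative in (iii) exists and is continuous in $(t,x)$, then (iii) only requires its surjectivity at $(\hat t,\hat x)$. This is the weak H\"ormander condition for a chain. In the setting of \cite{RS}, $\R^m$ carries a chain of length $1$ at a point exactly when $\sigma_0$ is invertible there.

The semigroup enters the estimates through the functions
\[
\omega(\tau)=\tau+\sup\{|S_re-e|:\ 0\le r\le\tau,\ e\in E,\ |e|\le1\},\qquad\psi(\rho)=\big(\rho^{2n-1}\omega(\rho^2)\big)^\kappa .
\]
Always $\omega(0+)=0$, and $\omega(\tau)\le C\tau$ on $[0,1]$ if $E\subset D(A)$. From $S_{Nr}e-e=\sum_{j<N}S_{jr}(S_re-e)$ we get $\omega(\tau')\le C(\tau'/\tau)\omega(\tau)$ for $0<\tau\le\tau'\le1$. Hence
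\begin{equation}\label{doubling}
\psi(\rho')\le C(\rho'/\rho)^{2n+1}\psi(\rho)\qquad(0<\rho\le\rho'\le1).
\end{equation}

\subsection{Space sections along deterministic trajectories}\label{sec:sections}

Suppose that $E$ carries a chain of length $n$ at $(\hat t,\hat x)$. Shrinking $U$, we may assume that $\Sigma(U)$ lies in a closed ball $\CC_0\subset L(\R^d,E_1)$ consisting of surjective maps. Given $(t,x)$, let $\phi$ be the mild solution of
\[
\phi_s'=A\phi_s+G(s,\phi_s),\qquad\phi_t=x .
\]
For $x$ near $\hat x$ we have $|\phi_s-\hat x|\le C|x-\hat x|+|S_{s-t}\hat x-\hat x|+C(s-t)$. So there are $\eps,\rho_0\in(0,1)$ and a neighborhood $U'$ of $(\hat t,\hat x)$ such that
\[
(s,\phi_s+y)\in U\qquad\text{if }(t,x)\in U',\quad s\in I:=[t,t+\rho_0^2],\quad|y|\le2\eps .
\]
We fix $(t,x)\in U'$; no constant below depends on this choice. The moving section is
\[
v(s,y)=u(s,\phi_s+y),\qquad s\in I,\ y\in E .
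\]

We now construct an admissible pair which approximates the dynamics near $\phi$. The function
\[
\hat b(s,y)=A(y-y_n)+G(s,\phi_s+y)-G(s,\phi_s)\in\HH
\]
is Lipschitz in $y\in E$, vanishes at $y=0$, and satisfies
\begin{equation}\label{incr}
\hat b(s,y+e)-\hat b(s,y)=\beta(s,\phi_s+y;e)\qquad(e\in E_{n-1}).
\end{equation}
Let $\nu>0$. Since $\int_0^\eps dr/r=\infty$, there is a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on some interval $[0,\eps']$ with $\eps'>0$ and to $0$ on $[\eps,\infty)$, such that $r|\chi'(r)|\le\nu$. Choose $L_k\in\CC_k$, write $y^k=y_k+\dots+y_n$, and let $\pi$ be the nearest point projection of $E$ onto $\{|y|\le\eps\}$. Define
\begin{gather*}
\sigma(s,y)=\Sigma(s,\phi_s+\pi y),\qquad b_1(s,y)=\Pi_1\hat b(s,y),\\
b_{k+1}(s,y)=L_ky_k+\chi(|y^k|)\big(\Pi_{k+1}\hat b(s,y^k)-L_ky_k\big)\qquad(1\le k<n).
\end{gather*}
The last bracket is bounded by $C|y^k|$, so $b$ is Lipschitz in $y$. By \eqref{incr}, (iii) and convexity, $D_kb_{k+1}$ lies a.e.\ in the closed $C\nu$-neighborhood of $\CC_k$. We fix $\nu$ so small that these compact convex neighborhoods consist of surjective maps. With them in place of the $\CC_k$, the pair $(b,\sigma)$ is admissible on $I$. From now on $Y$ and $P$ refer to this pair.

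Let $|y|\le\eps'$. By (ii) and \eqref{incr}, $\hat b(s,y)-\hat b(s,y^k)\in E_k$ for $1\le k\le n$. The cases $k<n$ show that $b(s,y)$ is the orthogonal projection of $\hat b(s,y)$ onto $E$. The case $k=n$ then gives $|\hat b(s,y)-b(s,y)|\le|\hat b(s,y_n)|\le M|y_n|$. For $|y|>\eps'$ we use linear growth. Altogether, for all $y\in E$,
\begin{equation}\label{err}
|\hat b(s,y)-b(s,y)|\le C(|y_n|+|y|^{2n}),\qquad|\Sigma(s,\phi_s+y)-\sigma(s,y)|\le C|y|^{2n}.
\end{equation}

\begin{lemma}\label{lem:comp}
If $0<\rho\le\rho_0$ and $t\le s\le s'\le t+\rho^2$, then
\[
[v(s,\cdot)-P_{s,s'}v(s',\cdot)]_\rho\le C\psi(\rho).
\]
\end{lemma}

\begin{proof}
Fix $y\in E$. Let $N=1+|\Gamma_\rho^{-1}y|$, $Y=Y^{s,y}$ and $X=X^{s,\phi_s+y}$. By \eqref{mom}, for $r\in[s,s']$,
\begin{equation}\label{mom2}
\|Y_{n,r}\|_2\le C\rho^{2n-1}N,\quad\|b_n(r,Y_r)\|_2\le C\rho^{2n-3}N,\quad\big\||Y_r|^{2n}\big\|_2\le C\rho^{2n}N^{2n}.
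\end{equation}
The process $Y'=Y-Y_n$ takes values in the finite dimensional space $E_{n-1}\subset D(A)$. Integration by parts therefore gives
\[
Y'_r=S_{r-s}Y'_s+\int_s^rS_{r-q}(dY'_q-AY'_q\,dq).
\]
For the last component we simply write
\[
Y_{n,r}=S_{r-s}y_n+\int_s^rS_{r-q}\,dY_{n,q}-R_r,\qquad R_r=(S_{r-s}-I)y_n+\int_s^r(S_{r-q}-I)\,dY_{n,q}.
\]
The process $Y_n$ has a martingale part only if $n=1$, and $\sigma$ is bounded. Thus \eqref{mom2} implies $\|R_r\|_2\le C\omega(\rho^2)\rho^{2n-1}N$.

Subtract these identities and the mild equation for $\phi$ from the mild equation for $X$. The process $Z=X-\phi-Y$ satisfies
\begin{align*}
Z_r=R_r&+\int_s^rS_{r-q}\big(G(q,X_q)-G(q,\phi_q+Y_q)+(\hat b-b)(q,Y_q)\big)dq\\
&+\int_s^rS_{r-q}\big(\Sigma(q,X_q)-\sigma(q,Y_q)\big)dW_q .
\end{align*}
By Assumption \ref{ass}, \eqref{err} and \eqref{mom2},
\[
\|Z_r\|_2^2\le C\big(\omega(\rho^2)\rho^{2n-1}+\rho^{2n+1}\big)^2N^{4n}+C\int_s^r\|Z_q\|_2^2\,dq .
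\]
Since $\rho^2\le\omega(\rho^2)$, Gronwall's lemma gives $\|Z_{s'}\|_2\le C\rho^{2n-1}\omega(\rho^2)N^{2n}$. Finally, by \eqref{u},
\[
|v(s,y)-P_{s,s'}v(s',\cdot)(y)|=\big|\EE[u(s',X_{s'})-u(s',\phi_{s'}+Y_{s'})]\big|\le C\|Z_{s'}\|_2^\kappa\le C\psi(\rho)N^{2n}.\qedhere
\]
\end{proof}

\subsection{Regularity along the finite dimensional component}

\begin{theorem}\label{th:main}
Let Assumption \ref{ass} hold, and let $E$ carry a chain of length $n$ at $(\hat t,\hat x)$. There is $C>0$ such that, for all $(t,x)$ near $(\hat t,\hat x)$ and all small $e\in E$,
\begin{equation}\label{main}
|\Delta_e^{\ell_n}u(t,\cdot)(x)|\le C\Big(|e|\,\omega\big(|e|^{\frac2{2n-1}}\big)\Big)^\kappa .
\end{equation}
If $\omega(\tau)=O(\tau^\theta)$ as $\tau\to0$ for some $\theta\in(0,1]$, then the functions $E\ni y\mapsto u(t,x+y)$ are of class $\Zl\gamma$ near $0$, uniformly in $(t,x)$, with $\gamma$ given by \eqref{exponent}. The derivatives of $u$ along $E$ of order less than $\gamma$ are then jointly continuous near $(\hat t,\hat x)$.
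\end{theorem}

\begin{proof}
Let $(t,x)\in U'$, and use the notation of Section \ref{sec:sections}. Put $\rho_j=2^{-j}\rho_0$, $t_j=t+\rho_j^2$, and
\[
g_0=v(t_0,\cdot)-v(t_0,0),\qquad g_j=v(t_j,\cdot)-P_{t_j,t_{j-1}}v(t_{j-1},\cdot)\quad(j\ge1).
\]
These functions are continuous, and $[g_j]_{\rho_j}\le C\psi(\rho_j)$. For $j=0$ this follows from \eqref{u}, since $\rho_0$ is fixed. For $j\ge1$ it follows from $[g_j]_{\rho_j}\le[g_j]_{\rho_{j-1}}$, Lemma \ref{lem:comp} and \eqref{doubling}.

Suppose that $r:=|e|^{1/(2n-1)}\in(0,\rho_0]$, and choose $J$ with $\rho_{J+1}<r\le\rho_J$. By the Markov property of $Y$,
\[
v(t,\cdot)=v(t_0,0)+\sum_{j=0}^JP_{t,t_j}g_j+\big(v(t,\cdot)-P_{t,t_J}v(t_J,\cdot)\big).
\]
By Lemma \ref{lem:comp}, the last bracket is at most $C\psi(\rho_J)\le C\psi(r)$ in absolute value at the points $0,e,\dots,\ell_ne$.

For $j\le J$ let $\delta_j=(r/\rho_j)^{2n-1}\le2^{j-J}$. By \eqref{doubling}, $\psi(\rho_j)\le C\delta_j^{-\gamma_n}\psi(r)$. Proposition \ref{pr:fd} now yields
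\[
|\Delta_e^{\ell_n}v(t,\cdot)(0)|\le C\psi(r)\Big(1+\sum_{j=0}^J\big(\delta_j^{\ell_n-\gamma_n}+\rho_j\big)\Big)\le C\psi(r).
\]
Since $v(t,y)=u(t,x+y)$, this is \eqref{main}.

The Zygmund bound follows because $\gamma\le\gamma_n<\ell_n$. Let $k<\gamma$ be an integer. By (Z1), the functions $y\mapsto u(t,x+y)$, for $(t,x)$ near $(\hat t,\hat x)$, form a relatively compact subset of $C^k$ of a small closed ball. As $u$ is continuous, they depend continuously on $(t,x)$ in $C^k$.
\end{proof}

We now specialize to the $B$-continuous case. For $n=1$ the hypotheses of the next theorem are exactly those of \cite[Theorem 3.9]{RS}.

\begin{theorem}\label{th:RS}
In the setting of \cite{RS}, suppose that $\R^m$ carries a chain of length $n$ at every point of $(0,T)\times H$. For $\overline x_1\in H_1$ let $w(t,x_0)=u(t,(x_0,\overline x_1))$. Then $w$ is locally Lipschitz on $(0,T)\times\R^m$, and
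\[
w(t,\cdot)\in\Zl{(2n+1)/(2n-1)}(\R^m)\qquad\text{locally uniformly in }t .
\]
In particular:
\begin{enumerate}[(i)]
\item If $\sigma_0$ is everywhere invertible, then $D^2_{x_0}u$ exists, is continuous on $(0,T)\times H$, and locally has modulus of continuity $Cr\log(1/r)$ in $x_0$.
\item If $n\ge2$, then $D_{x_0}u$ exists and is continuous, and $w\in C^{1+\alpha}_{\rm loc}((0,T)\times\R^m)$ in the parabolic sense of \cite{RS}, with $\alpha=2/(2n-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{RSset}, Theorem \ref{th:main} applies with $\theta=\kappa=1$. It remains to prove Lipschitz continuity in time. Let $x=(x_0,\overline x_1)$ and $s=t+\tau>t$, with $(t,x_0)$ and $(s,x_0)$ near a given point.

The space $E_1$ carries a chain of length $1$, so $u$ has locally bounded second derivatives along $E_1$. As $u(s,\cdot)$ is also globally Lipschitz,
\begin{equation}\label{taylor}
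|u(s,x+y)-u(s,x)-\partial_yu(s,x)|\le C|y|^2\qquad\forall y\in E_1 .
\end{equation}
Let $N=\int_t^s\Sigma(q,x)dW_q$. It takes values in $E_1$, has mean zero, and $\|N\|_2^2\le C\tau$. Since $x\in D(A)$, with $|Ax|$ locally bounded in $x_0$, we have $|S_{q-t}x-x|\le C\tau$ and $\|X^{t,x}_q-x\|_2\le C\sqrt\tau$ for $q\in[t,s]$. Therefore each term of
\begin{align*}
X_s^{t,x}-x-N={}&(S_\tau x-x)+\int_t^sS_{s-q}G(q,X_q^{t,x})\,dq+\int_t^s(S_{s-q}-I)\Sigma(q,x)\,dW_q\\
&+\int_t^sS_{s-q}\big(\Sigma(q,X_q^{t,x})-\Sigma(q,x)\big)dW_q
\end{align*}
is $O(\tau)$ in $L^2(\Omega;\HH)$. By \eqref{u} and \eqref{taylor},
\[
u(t,x)=\EE[u(s,x+N)]+O(\tau)=u(s,x)+O(\tau).\qedhere
\]
\end{proof}

\subsection{Optimality}

The class in Theorem \ref{th:RS} cannot be reduced, even when $A=0$ and $H_1=\R$.

\begin{theorem}\label{th:conv}
Let $n,d\ge1$ and $t_0\in(0,T)$, and let $f\in\Zl{\gamma_n}(\R^d)$ have compact support. There are data satisfying the hypotheses of Theorem \ref{th:RS}, with $\R^m=(\R^d)^n$, $H_1=\R$ and $A=0$, such that
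\[
u\big(t_0,((0,\dots,0,y),0)\big)=f(y)\qquad\forall y\in\R^d .
\]
Consequently, a function on $\R^m$ agrees on each ball with a section $u(t_0,(\cdot,\overline x_1))$, for some data satisfying the hypotheses of \cite[Theorem 3.9]{RS}, if and only if it belongs to $\Zl3(\R^m)$.
\end{theorem}

\begin{proof}
Consider the system
\[
dX_1=dW,\qquad dX_{k+1}=X_k\,ds\quad(1\le k<n),\qquad dZ=g(s,X_n)\,ds,
\]
with payoff $h(x_0,z)=z$. Here $\sigma_0$ is the projection onto the first block and $|\cdot|_B=|\cdot|$. The hypotheses hold for every continuous $g$ which is Lipschitz in space uniformly in time. Starting at time $t_0$ from the point in the statement, $X_{n,t_0+\tau}$ is Gaussian with mean $y$ and covariance $c_n\tau^{2n-1}I$, where $c_n>0$.

Write $f=\sum f_j$ as in (Z2), and let $\tau_j=(T-t_0)2^{-2j/(2n-1)}$. Choose continuous functions $\chi_j\ge0$ supported in $(\tau_{j+1},\tau_j)$, with integral $1$ and $\chi_j\le C2^{j(\gamma_n-1)}$. Let $\varphi\in C_c^\infty(\R^d)$ be real, even, and equal to $1$ on $\{|\zeta|\le2\}$. Let $K_{j,\tau}$ be the convolution kernel of the Fourier multiplier
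\[
\varphi(2^{-j}\zeta)\exp\big(\tfrac12c_n\tau^{2n-1}|\zeta|^2\big).
\]
For $0<\tau\le\tau_j$ we have $4^j\tau^{2n-1}\le C$. By scaling, $|K_{j,\tau}|_{L^1}\le C$ and $|DK_{j,\tau}|_{L^1}\le C2^j$. Put $g(s,\cdot)=0$ for $s\le t_0$, and
\[
g(t_0+\tau,\cdot)=\sum_{j\ge0}\chi_j(\tau)\,K_{j,\tau}*f_j\qquad(\tau>0).
\]
For $\tau\in[\tau_{j+1},\tau_j]$ we get $|g|\le C2^{-j}$ and $|D_yg|\le C$. So $g$ is continuous, also at $s=t_0$, and uniformly Lipschitz in space. The multiplier inverts the Gaussian convolution on the spectrum of $f_j$, hence $\EE[(K_{j,\tau}*f_j)(X_{n,t_0+\tau})]=f_j(y)$. It follows that $\EE[Z_T]=\sum_jf_j(y)=f(y)$.

The last assertion follows from the case $n=1$, after multiplication by a cutoff, and from Theorem \ref{th:RS}.
\end{proof}

For instance, an elliptic section can agree on an interval with $\sum_j8^{-j}\cos(2^jy)$, whose second derivative is a nowhere differentiable Weierstrass function. So the sections need not be $C^{2,1}$ on any subinterval.

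\begin{proposition}\label{pr:sharp}
Let $n\ge1$, $\theta,\kappa\in(0,1]$ and $t_0\in[0,T)$, and define $\gamma$ by \eqref{exponent}. There are data satisfying Assumption \ref{ass}, and a space $E$ carrying a chain of length $n$ everywhere with $\omega(\tau)=O(\tau^\theta)$, such that $u(t_0,\cdot)|_E\notin\Zl{\gamma'}(E)$ for every $\gamma'>\gamma$.
\end{proposition}

\begin{proof}
Let $\HH=L^2((2,\infty);\mathbb C)$, with scalar product $\operatorname{Re}\int f\bar g$, and let $S_tf(\zeta)=e^{it\zeta}f(\zeta)$. For $1\le k\le n$ put
\[
e_k(\zeta)=(i\zeta)^{k-1}\,\frac{\zeta^{\frac12-n-\theta}}{\log\zeta},\qquad E_k=\operatorname{span}_\R\{e_1,\dots,e_k\}.
\]
Take $d=1$, $G=0$ and $\Sigma=e_1$. Since $Ae_k=e_{k+1}$ for $k<n$, these spaces form a chain. Since $\zeta^\theta e_k\in\HH$ and $|e^{it\zeta}-1|\le2(t\zeta)^\theta$, we have $\omega(\tau)=O(\tau^\theta)$.

Let $T'=T-t_0$, and fix a nonzero function $0\le\varphi\in C_c^\infty((1,2))$. For integers $\lambda\ge2$ define $\xi_\lambda\in\HH$ by
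\[
\overline{\xi_\lambda(\zeta)}\,e_1(\zeta)=i^{1-n}\lambda^{-1/2}\varphi(\zeta/\lambda)e^{-iT'\zeta}.
\]
Direct computation and Plancherel's theorem give, with $c>0$,
\[
|\xi_\lambda|\le C\lambda^{n-\frac12+\theta}\log\lambda,\qquad\langle S_{T'}e_n,\xi_\lambda\rangle=c\lambda^{n-\frac12},\qquad q_\lambda:=\int_0^{T'}\langle S_se_1,\xi_\lambda\rangle^2ds\le C .
\]
The payoff $h_\lambda=|\xi_\lambda|^{-\kappa}(\cos\langle\cdot,\xi_\lambda\rangle-1)$ has $\kappa$-H\"older seminorm at most $2$. Writing $u_h$ for the value function with payoff $h$, we have
\[
u_{h_\lambda}(t_0,re_n)=|\xi_\lambda|^{-\kappa}\big(e^{-q_\lambda/2}\cos(c\lambda^{n-\frac12}r)-1\big).
\]
With $r_\lambda=\pi c^{-1}\lambda^{\frac12-n}$ it follows that
\[
\Delta^4_{r_\lambda e_n}u_{h_\lambda}(t_0,\cdot)(0)=16e^{-q_\lambda/2}|\xi_\lambda|^{-\kappa}\ge C^{-1}r_\lambda^\gamma(\log\lambda)^{-\kappa}.
\]
On the Banach space of $\kappa$-H\"older functions vanishing at $0$, the continuous linear functionals
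\[
h\mapsto r_\lambda^{-\gamma}(\log\lambda)^2\,\Delta^4_{r_\lambda e_n}u_h(t_0,\cdot)(0)
\]
thus have unbounded norms. By the uniform boundedness principle they are unbounded at some $h$. For this payoff the section is not in $\Zl{\gamma'}(E)$ for any $\gamma'\in(\gamma,4)$, and hence not for any larger $\gamma'$.
\end{proof}

When the nonlinearities act only in the directions of the noise and $A$ is bounded, chains account for all the directions of differentiability.

\begin{proposition}\label{pr:kalman}
Suppose that $A$ is bounded, $\Ran\Sigma\equiv E_1\neq\{0\}$, and $G$ takes values in $E_1$. Let $\mathcal R$ be the closed span of $\bigcup_{k\ge0}A^kE_1$, and let $t<T$ and $x,e\in\HH$. Then $\partial_eu(t,x)$ exists for every Lipschitz payoff if and only if $e\in\mathcal R$. If $\mathcal R=\HH$, then $u(t,\cdot)$ is G\^ateaux differentiable on $\HH$ for every Lipschitz payoff.
\end{proposition}

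\begin{proof}
The spaces $E_k=E_1+\dots+A^{k-1}E_1$ form a chain as long as they increase strictly, with $\CC_k=\{\Pi_{k+1}A|_{F_k}\}$. By Theorem \ref{th:main}, $u(t,\cdot)$ is differentiable along each $E_k$. Its difference quotients at $x$ are uniformly Lipschitz functions of the direction. They therefore converge on all of $\mathcal R$, and the limit is linear and bounded.

Conversely, $\mathcal R$ is invariant under $e^{sA}$ for all $s\in\R$, so $X_T^{t,y}-S_{T-t}y\in\mathcal R$ for every $y$. The payoff $h=\dist(\cdot-S_{T-t}x,\mathcal R)$ gives $u(t,x+re)=|r|\dist(S_{T-t}e,\mathcal R)$. The last distance is positive if $e\notin\mathcal R$.
\end{proof}

\begin{remark}\rm
Lipschitz continuity in time is optimal in Theorem \ref{th:RS}. With $H_1=\R$, $A=0$, $\sigma_0=I$, $G=(0,1)$ and $h(x)=|x_1|$ one has $u(t,x)=|x_1+T-t|$.

Condition (ii) of Definition \ref{def:chain} cannot be omitted. In $\R^2\times\R$ let $dX_1=dW$, $dX_2=X_1ds$, $dZ=X_1ds$, and $h=|x_2-z|$. Then (i) and (iii) hold for $E=\R^2$ and $n=2$, but $u=|x_2-z|$ is not differentiable along $E$.
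\end{remark}

\end{document}
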